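\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\defs}{\coloneqq}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\tmax}{T_{\max}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{Boundedness in one-dimensional critical quasilinear Keller--Segel systems by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
This note concerns the no-flux problem for
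\begin{align}\tag{$\star$}
  \begin{cases}
    u_t = \big((u+1)^{m-1} u_x - u(u+1)^m v_x\big)_x, \\
    v_t = v_{xx} - v + u
  \end{cases}
\end{align}
on the unit interval, in which diffusion and taxis are critically balanced for each $m \in \R$.
Cao and Fuest recently proved that solutions of arbitrary mass stay bounded if $m \le -1$,
and they covered further cases for two parabolic--elliptic variants.

We give a short proof which applies to every $m \in \R$ and to all three systems at once.
A heat kernel estimate shows that the oscillation of $v_x$ is at most logarithmic.
Comparing the increments of the mass accumulation function with an explicit double logarithm then bounds $u$ pointwise.
No energy functional, maximal regularity or Moser iteration is needed. \\
\textbf{Key words:} chemotaxis; critical mass; boundedness; modulus of continuity \\
\textbf{AMS Classification (2020):} 35B33 (primary); 35B45, 35B50, 35K59, 92C17 (secondary)
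\end{abstract}

\section{Introduction}
In the chemotaxis model
\begin{align}\label{general}
  \begin{cases}
    u_t = \nabla\cdot\big(D(u)\nabla u - S(u)\nabla v\big), \\
    \tau v_t = \Delta v - v + u,
  \end{cases}
\end{align}
which goes back to \cite{KS} and \cite{PH}, cells of density $u$ diffuse in a bounded domain $\Omega \subset \R^n$
and are attracted by a substance of concentration $v$ which they emit themselves.

Whether this attraction can produce unbounded densities depends mainly on the size of $S/D$.
For power-type nonlinearities, growth slower than $\sigma^{2/n}$ as $\sigma \to \infty$ leads to bounded solutions (\cite{TW}, \cite{ISY}),
whereas faster growth permits blow-up (see \cite{WinklerVolume} for $n \ge 2$ and \cite{CLblowup} for $n = 1$, $S(\sigma) = \sigma$).
At the borderline and for $n \ge 2$, the outcome depends on the mass:
small masses enforce boundedness, large ones do not (\cite{NSY}, \cite{HW}, \cite{WinklerFamily}).

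The one-dimensional borderline case behaves differently. Its prototype is
\begin{align}\label{system}
  \begin{cases}
    u_t = \big(D(u) u_x - S(u)v_x\big)_x               & \text{in $(0, 1) \times (0, T)$}, \\
    \tau v_t = v_{xx} - k v - (1-k) M + u              & \text{in $(0, 1) \times (0, T)$}, \\
    u_x = v_x = 0                                      & \text{on $\{0, 1\} \times (0, T)$}, \\
    u(\cdot, 0) = u_0,\ \tau v(\cdot, 0) = \tau v_0    & \text{in $(0, 1)$}
  \end{cases}
\end{align}
with $M \defs \int_0^1 u_0$ and
\begin{align}\label{params}
  D(\sigma) = (\sigma+1)^{m-1}, \quad S(\sigma) = \sigma(\sigma+1)^m, \quad m \in \R, \quad (\tau, k) \in \{(1,1), (0,1), (0,0)\}.
\end{align}
The three choices of $(\tau, k)$ give the fully parabolic, the parabolic--elliptic and the J\"ager--Luckhaus system, respectively.
The data are assumed to satisfy
\begin{align}\label{data}
  u_0, \tau v_0 \in W^{1, \theta}((0, 1)) \text{ for some $\theta > 1$}, \qquad u_0 \ge 0, \quad u_0 \not\equiv 0, \quad \tau v_0 \ge 0.
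\end{align}

For $m = 0$, the absence of a critical mass was discovered in \cite{CLlooking}, \cite{CF18}, \cite{CF20} and \cite{BCFS},
and global existence for $m = -1$ is shown in \cite{CFH}.
The most complete results that we know of are due to Cao and Fuest \cite[Theorems~1.4, 1.5 and~1.7]{CaoFuest}.
For arbitrary $M$, they obtain global boundedness if $m \le -1$, if $\tau = 0$ and $m > 0$, and if $\tau = k = 0$ and $u_0$ is monotone.
They first derive an $\varepsilon$-regularity criterion from a refined Gagliardo--Nirenberg inequality, maximal Sobolev regularity and Moser iteration.
In the three cases, this criterion is then verified by means of the Lyapunov functional together with a second functional,
by H\"older theory for equations of $p$-Laplace type, and by comparison and monotonicity, respectively.

It is thus natural to ask:
\begin{center}
  \emph{Is there one elementary mechanism behind these results, \\ and does it need any condition on $m$?}
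\end{center}

We show that a maximum principle suffices and that $m$ plays no role in it.
Throughout, $(u, v)$ is the maximal classical solution of \eqref{system} and $\tmax$ is its existence time (see Lemma~\ref{lm:local}).
Both components are extended to $x \in \R$ as even, $2$-periodic functions.

\paragraph{A logarithmic estimate for the signal gradient.}
If $\tau = 0$, conservation of mass bounds $v_x$.
If $\tau = 1$, the corresponding heat kernel estimate fails by a logarithm.
For differences of $v_x$, however, only the length scales between $1/\max u$ and the distance of the two points contribute to this logarithm.
\begin{prop}\label{prop:osc}
  Assume \eqref{params} and \eqref{data}, and let $t_0 \in (0, \tmax)$.
  There is $K \ge 1$ such that whenever $T \in (t_0, \tmax)$ and $A > 0$ satisfy $u \le A$ in $[0, 1] \times [t_0, T]$, we have
  \begin{align}\label{eq:osc}
    |v_x(y, t) - v_x(x, t)| \le K \ln\big(\ure + A|y-x|\big)
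    \qquad \text{for all $x, y \in \R$ and $t \in (t_0, T]$}.
  \end{align}
\end{prop}

\paragraph{Boundedness for all exponents and all masses.}
We next compare $\int_x^y (u - M)$ with $\omega(y-x)$ for a concave function $\omega$.
Where the difference of the two is maximal, $u$ takes the same value at $x$ and at $y$.
Hence $D$ factors out, and only the quadratic growth of $S/D$ matters.
In view of \eqref{eq:osc}, we need $-\omega''(r)$ to exceed a multiple of $\ln(\ure + Ar)\, \omega'(r)^2$, which suggests taking
\begin{align}\label{eq:omega}
  \omega(r) \defs \frac{1}{2K} \ln\ln(\ure + Ar), \qquad r \ge 0.
\end{align}
As this function is unbounded, it can accommodate any mass.
For large $A$, the comparison improves the bound $u \le A$ to $u \le M + \frac A2$, and this yields our main result.
\begin{theorem}\label{th:main}
  Under the assumptions \eqref{params} and \eqref{data}, we have $\tmax = \infty$ and
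  \begin{align*}
    \sup_{t > 0} \big( \|u(\cdot, t)\|_{L^\infty((0, 1))} + \|v(\cdot, t)\|_{L^\infty((0, 1))} \big) < \infty.
  \end{align*}
\end{theorem}

\begin{remark}
  \begin{enumerate}
    \item[(i)]
      Theorem~\ref{th:main} contains all three theorems of \cite{CaoFuest}.
      It also settles the cases left open there, among them the fully parabolic system with $m \in (-1, 0) \cup (0, \infty)$.
      Beyond local existence, the proof uses \eqref{params} only through the choice of $(\tau, k)$ and the inequalities
      $D(\sigma) > 0$ and $0 \le S(\sigma) \le (\sigma+1)^2 D(\sigma)$.

    \item[(ii)]
      Doubling the space variable to obtain a gradient bound is an idea of Kruzhkov \cite{Kruzhkov}.
      We follow the version of Andrews and Clutterbuck \cite[Section~2]{AC}, who exploit the equality of the two slopes at a maximum.
      Controlling a critical nonlocal drift by a modulus of continuity of double-logarithmic growth is due to Kiselev, Nazarov and Volberg \cite{KNV}.
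      Burczak and Granero-Belinch\'on \cite{BG} have applied that method to a one-dimensional parabolic--elliptic Keller--Segel system with fractional diffusion.

    \item[(iii)]
      Mass accumulation functions stem from \cite{JL}, and the splitting behind \eqref{eq:osc} is in the spirit of \cite{BrezisGallouet}.
      For $\tau = 0$, a barrier for $\int_0^x u$, valid for all $m$, already appears in \cite[Lemma~4.1]{CaoFuest}.
      What we add is to let both endpoints vary and to combine this with \eqref{eq:osc}.
  \end{enumerate}
\end{remark}

\paragraph{Plan of the paper.}
Section~\ref{sec:osc} contains the local theory, the equation for the accumulated mass and the proof of Proposition~\ref{prop:osc}.
The two-point comparison and Theorem~\ref{th:main} follow in Section~\ref{sec:main}.

\section{Local existence and oscillation of the signal gradient: proof of Proposition~\ref{prop:osc}}\label{sec:osc}
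From now on, \eqref{params} and \eqref{data} are in force.
The only result on \eqref{system} which we quote is the standard local theory.
It serves to define the solution, here as in \cite{CaoFuest}, and it does not depend on the growth of $S/D$.
We refer to \cite[Sections~14 and~15]{Amann} for $\tau = 1$ (see also \cite[Lemma~1.1]{TW})
and to the fixed point arguments in \cite[Lemma~2.1]{Lankeit} and \cite[Section~1]{CW} for $\tau = 0$.
\begin{lemma}\label{lm:local}
  There are $\tmax \in (0, \infty]$ and a unique classical solution of \eqref{system} with
  \begin{align*}
    u, v \in C^0\big([0, \tmax); W^{1, \theta}((0, 1))\big) \cap C^{2, 1}\big([0, 1] \times (0, \tmax)\big)
  \end{align*}
  for some $\theta > 1$ and $(1-k) \int_0^1 v = 0$, such that $u$ is unbounded if $\tmax < \infty$.
  It satisfies $u \ge 0$, $kv \ge 0$ and $\int_0^1 u(\cdot, t) = M$ for all $t \in (0, \tmax)$.
\end{lemma}

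Thanks to the Neumann conditions, the even, $2$-periodic extensions of $u$ and $v$ belong to $C^{2, 1}(\R \times (0, \tmax))$.
They solve both differential equations in \eqref{system} on the whole line, since these are invariant under reflections and translations.
In order to make the accumulated mass periodic as well, we subtract the mean of $u$.
\begin{lemma}\label{lm:w}
  The function $w(x, t) \defs \int_0^x (u(\cdot, t) - M)$ is $2$-periodic in $x$ and satisfies
  \begin{align}\label{eq:w}
    |w| \le M, \qquad w_x = u - M, \qquad w_t = D(u) u_x - S(u) v_x
    \qquad \text{in $\R \times (0, \tmax)$}.
  \end{align}
\end{lemma}
\begin{proof}
  As $u - M$ is even and has mean zero over a period, $w$ is odd and $2$-periodic.
  For $x \in [0, 1]$, both $\int_0^x u$ and $Mx$ lie in $[0, M]$, so that $|w| \le M$.
  The formula for $w_t$ follows by integrating the first equation in \eqref{system} from $0$ to $x$, because the flux vanishes at $0$.
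\end{proof}

Inserting $w$ into Duhamel's formula allows us to replace the pointwise bound for $u$ by the mass, except on very short time scales.
\begin{proof}[Proof of Proposition~\ref{prop:osc}]
  Let first $\tau = 0$. Then $v_{xx} = h - u$ with $h \defs kv + (1-k)M \ge 0$, and an integration shows $\int_0^1 h = M$.
  Thus
  \begin{align}\label{eq:elliptic}
    |v_x(x, t)| = \left| \int_0^x h(\cdot, t) - \int_0^x u(\cdot, t) \right| \le M
    \qquad \text{for $x \in [0, 1]$ and $t \in (0, \tmax)$}.
  \end{align}
  By symmetry, $|v_x| \le M$ on the whole line, and \eqref{eq:osc} holds with $K \defs 2M + 1$.

  Now let $\tau = k = 1$, and write $\Gamma_s(x) \defs (4\pi s)^{-1/2} \ure^{-x^2/(4s)}$.
  By scaling, there is $c_1 > 0$ such that $\|\partial_x^j \Gamma_s\|_{L^1(\R)} \le c_1 s^{-j/2}$ for all $s > 0$ and $j \in \{1, 2, 3\}$.
  We fix $t \in (t_0, T]$.
  Since $v$ is a bounded classical solution of $v_t = v_{xx} - v + u$ in $\R \times [t_0, T]$, Duhamel's formula gives
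  \begin{align}\label{eq:duhamel}
    v_x(\cdot, t) = \ure^{-(t-t_0)}\, \Gamma_{t-t_0} * v_x(\cdot, t_0) + \int_0^{t-t_0} \ure^{-s} g_s \ds,
  \end{align}
  where
  \begin{align*}
    g_s \defs (\partial_x \Gamma_s) * u(\cdot, t-s) = (\partial_x^2 \Gamma_s) * w(\cdot, t-s).
  \end{align*}
  The last equality holds because $u = M + w_x$ and $\int_\R \partial_x \Gamma_s = 0$.
  The first summand in \eqref{eq:duhamel} is bounded in modulus by $c_2 \defs \|v_x(\cdot, t_0)\|_{L^\infty(\R)}$.
  Moreover, $0 \le u \le A$ and $|w| \le M$ imply
  \begin{align*}
    |g_s| \le c_1 A s^{-\frac12}, \qquad
    |g_s| \le c_1 M s^{-1}, \qquad
    |\partial_x g_s| \le c_1 M s^{-\frac32}
    \qquad \text{for $s \in (0, t-t_0)$}.
  \end{align*}
  We put $r \defs |y-x|$, $s_1 \defs A^{-2}$ and $s_2 \defs (r + A^{-1})^2$,
  and use these three bounds for $s < s_1$, for $s_1 \le s \le s_2$ and for $s > s_2$, respectively. This yields
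  \begin{align*}
    \int_0^{t-t_0} |g_s(y) - g_s(x)| \ds
    &\le 2c_1 A \int_0^{s_1} s^{-\frac12} \ds + 2c_1 M \int_{s_1}^{s_2} s^{-1} \ds + c_1 M r \int_{s_2}^\infty s^{-\frac32} \ds \\
    &\le 4c_1 + 4c_1 M \ln(1 + Ar) + 2c_1 M.
  \end{align*}
  As $\ln(\ure + Ar) \ge 1$, we arrive at \eqref{eq:osc} with $K \defs 1 + 2c_2 + 4c_1 + 6c_1 M$, which depends on neither $A$ nor $T$.
\end{proof}

\section{Global boundedness by a two-point comparison: proof of Theorem~\ref{th:main}}\label{sec:main}
We fix $t_0 \in (0, \tmax)$, take $K \ge 1$ from Proposition~\ref{prop:osc} and set
\begin{align*}
  L \defs 1 + \|u(\cdot, t_0)\|_{L^\infty((0, 1))}, \qquad
  R \defs \exp\big(\ure^{4KM}\big), \qquad
  A_0 \defs 2KLR \ln R.
\end{align*}
Note that $L \ge M + 1$ and hence $A_0 > 2M$.
The number $A_0$ is chosen so that for $A \ge A_0$, the barrier \eqref{eq:omega} has slope at least $L$ until it reaches the height $2M$.
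\begin{lemma}\label{lm:two_point}
  Let $T \in (t_0, \tmax)$ and $A \ge A_0$ be such that $u \le A$ in $[0, 1] \times [t_0, T]$.
  Then, with $\omega$ as in \eqref{eq:omega},
  \begin{align}\label{eq:two_point}
    w(y, t) - w(x, t) \le \omega(y-x)
    \qquad \text{for all $x \le y$ and $t \in [t_0, T]$}.
  \end{align}
\end{lemma}
\begin{proof}
  We have $\omega(0) = 0$ as well as
  \begin{align}\label{eq:omega_der}
    \omega'(r) = \frac{A}{2K (\ure + Ar) \ln(\ure + Ar)}
    \quad \text{and} \quad
    \omega''(r) = -2K \big(1 + \ln(\ure + Ar)\big)\, \omega'(r)^2
  \end{align}
  for $r \ge 0$. Suppose that
  \begin{align*}
    Z(x, y, t) \defs w(y, t) - w(x, t) - \omega(y-x), \qquad x \le y,\ t \in [t_0, T],
  \end{align*}
  is positive somewhere.
  The function $Z$ is continuous and does not change if both $x$ and $y$ are shifted by $2$.
  Furthermore, $Z \le 2M - \omega(y-x) \to -\infty$ as $y - x \to \infty$.
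  Hence $Z$ attains a positive maximum at some point, which we denote by $(x, y, t)$.

  Let $r \defs y - x$. From $Z(x, y, t) > 0$ we infer $r > 0$ and $\omega(r) < 2M$.
  The latter means $\ure + Ar < R$, so that
  \begin{align}\label{eq:slope}
    \omega'(r) \ge \frac{A_0}{2KR \ln R} = L.
  \end{align}
  Since $\omega$ is concave, it follows that $w(y, t_0) - w(x, t_0) \le Lr \le r\omega'(r) \le \omega(r)$. Therefore $t > t_0$.

  At the maximum we thus have $Z_x = Z_y = 0$, $Z_{xx} + Z_{yy} \le 0$ and $Z_t \ge 0$.
  As $w_x = u - M$, the conditions on the spatial derivatives read
  \begin{align*}
    u(x, t) = u(y, t) = M + \omega'(r) \eqqcolon \sigma
    \qquad \text{and} \qquad
    u_x(y, t) - u_x(x, t) \le 2\omega''(r).
  \end{align*}
  By \eqref{eq:slope} and $L \ge M + 1$, we have $\sigma + 1 \le 2\omega'(r)$ and hence
  \begin{align*}
    0 \le S(\sigma) \le (\sigma+1)^2 D(\sigma) \le 4 \omega'(r)^2 D(\sigma).
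  \end{align*}
  Now \eqref{eq:w}, \eqref{eq:osc} and \eqref{eq:omega_der} give
  \begin{align*}
    0 \le Z_t(x, y, t)
    &=   D(\sigma) \big(u_x(y, t) - u_x(x, t)\big) - S(\sigma) \big(v_x(y, t) - v_x(x, t)\big) \\
    &\le D(\sigma) \Big( 2\omega''(r) + 4K \ln(\ure + Ar)\, \omega'(r)^2 \Big) \\
    &=   -4K D(\sigma)\, \omega'(r)^2 < 0,
  \end{align*}
  which is absurd.
\end{proof}

It remains to read off the slope of $\omega$ at the origin.
\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $T \in (t_0, \tmax)$ and $A \defs \max_{[0, 1] \times [t_0, T]} u$, and suppose that $A \ge A_0$.
  Dividing \eqref{eq:two_point} by $y - x$ and letting $y \searrow x$, we obtain
  \begin{align*}
    u - M = w_x \le \omega'(0) = \frac{A}{2K\ure} \le \frac A2
    \qquad \text{in $[0, 1] \times [t_0, T]$}.
  \end{align*}
  Taking the maximum yields $A \le 2M < A_0$, contrary to our assumption.
  As $A_0$ does not depend on $T$, we conclude that $u < A_0$ in $[0, 1] \times [t_0, \tmax)$.
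  By continuity, $u$ is also bounded in $[0, 1] \times [0, t_0]$, and so Lemma~\ref{lm:local} shows $\tmax = \infty$.

  If $k = 1$, comparison with constants gives $0 \le v \le \max\{\sup u, \|\tau v_0\|_{L^\infty((0, 1))}\}$.
  If $k = 0$, then $\int_0^1 v = 0$ and \eqref{eq:elliptic} imply $|v| \le M$.
\end{proof}

\end{document}
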